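# Optimal factorization for the Bourgain, Szlenk and James indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, at every ordinal level, how much the Bourgain $\ell_1$ index, the Szlenk index and the James index must be allowed to increase when an operator is factored through a Banach space. This extends the Beanland–Causey factorization theorem for Rosenthal operators to all ordinals, with the optimal bound, and shows that their bound for weakly compact operators is exact. It also solves a problem of Brooker: the operators of Szlenk index at most $\omega^\alpha$ have the factorization property if and only if $\alpha$ has uncountable cofinality. The main tool is a partition theorem for compact families of finite sets. We also determine the values of the James index, and prove that the operators of $\ell_1$ index at most $\omega^\alpha$ form an ideal for every $\alpha\ge1$.

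## 1. Introduction

All Banach spaces are real. For an operator $A$, let $\mathbf{NP}_1(A)$, $Sz(A)$ and $\mathcal J(A)$ be its Bourgain $\ell_1$ index, Szlenk index and James index. These are ordinals exactly when $A$ is, respectively, Rosenthal, Asplund or weakly compact, and are $\infty$ otherwise. The index of a space is that of its identity. Put

$$\mathfrak{NP}_1^\alpha=\{A:\mathbf{NP}_1(A)\le\omega^\alpha\},\quad \mathscr{SZ}_\alpha=\{A:Sz(A)\le\omega^\alpha\},\quad \mathscr J_\gamma=\{A:\mathcal J(A)\le\gamma\}.$$

A class has the *factorization property* if each of its members factors through a space whose identity is in the class. We count $0$ and the successor ordinals as having countable cofinality.

### Previously known results

**The $\ell_1$ index.** Beanland and Causey [BC] proved that, when $\alpha=\omega^\xi$, every member of $\mathfrak{NP}_1^\alpha$ factors through a space of index at most $\omega^{\alpha+1}$. For these $\alpha$, they showed that the factorization property holds exactly when $\xi$ has uncountable cofinality. For other $\alpha$, their theorem requires rounding $\alpha$ up to a power of $\omega$. Thus it factors an operator of index $\omega^2$ through a space of index at most $\omega^{\omega+1}$. If the codomain has an unconditional basis, they obtained the bound $\omega^{1+\alpha+1}$ for every $\alpha$.

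The class $\mathfrak{NP}_1^\alpha$ is an ideal when $\alpha=\omega^\xi$ [BCFW]. The question for other ordinals is raised in [BCFW, Question 9.1].

**The Szlenk index.** Brooker [Br] proved that every member of $\mathscr{SZ}_\alpha$ factors through a space of index at most $\omega^{\alpha+1}$. He showed that the factorization property holds when $\alpha$ has uncountable cofinality, and that it fails for a proper class of powers of $\omega$. The full classification is recorded as open in [BC].

Causey and Navoyan [CN] later treated operators whose domain has a shrinking basis. Such an operator of index $\omega^\alpha$ factors with no increase of index whenever the countable ordinal $\alpha\geq1$ is not a power of $\omega$.

**The James index.** By [BC], every member of $\mathscr J_{\omega^{\omega^\xi}}$ factors through a space of index at most $\omega^{\omega^{\xi+1}}$. For $\xi=0$ some increase is necessary, by an example of Beauzamy (see [CN]).

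### New results

**Main Theorem.** *Let $\alpha\ge1$ and $\xi\ge0$. The table gives the least ordinal $\gamma$ such that every operator satisfying the hypothesis factors through a space whose corresponding index is at most $\gamma$.*

| Hypothesis | $\alpha$ (or $\xi$) of countable cofinality | $\alpha$ (or $\xi$) of uncountable cofinality |
|---|---|---|
| $\mathbf{NP}_1(A)\le\omega^\alpha$ | $\omega^{\alpha+1}$ | $\omega^\alpha$ |
| $Sz(A)\le\omega^\alpha$ | $\omega^{\alpha+1}$ | $\omega^\alpha$ |
| $\mathcal J(A)\le\omega^{\omega^\xi}$ | $\omega^{\omega^{\xi+1}}$ | $\omega^{\omega^\xi}$ |

*In particular, each of $\mathfrak{NP}_1^\alpha$, $\mathscr{SZ}_\alpha$ and $\mathscr J_{\omega^{\omega^\xi}}$ has the factorization property if and only if its parameter $\alpha$ or $\xi$ has uncountable cofinality.*

The upper bounds in the last two rows come from [Br] and [BC]. The rest follows from the next three theorems.

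**Theorem 1.** *Every Rosenthal operator $A$ factors through a space $Z$ with $\mathbf{NP}_1(Z)\le\mathbf{NP}_1(A)\cdot\omega$.*

**Theorem 2.** *Let $\alpha\ge1$ have countable cofinality. There is a weakly compact operator $A$ with $\mathbf{NP}_1(A)=Sz(A)=\omega^\alpha$ such that every space $Z$ through which $A$ factors satisfies*

$$\mathbf{NP}_1(Z)\ge\omega^{\alpha+1}\quad\text{and}\quad Sz(Z)\ge\omega^{\alpha+1}.$$

*If $\alpha=\omega^\xi$, then also $\mathcal J(A)=\omega^{\omega^\xi}$ and $\mathcal J(Z)\ge\omega^{\omega^{\xi+1}}$.*

**Theorem 3.** *The James indices of nonzero weakly compact operators are exactly the ordinals $\omega^{\omega^\xi}$ with $\xi$ of countable cofinality.*

We also answer the ideal question of [BCFW] for the $\ell_1$ index.

**Theorem 4.** *For every $\alpha\ge1$, the class $\mathfrak{NP}_1^\alpha$ is a closed operator ideal.*

Theorem 2 is the principal result. It shows that the positive theorem of Causey and Navoyan does not extend to arbitrary operators. Our examples are constructed in ZFC and are nonseparable for $\alpha\ge2$. We make no claim about the optimal bounds when only separable spaces are allowed.

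## 2. Preliminaries

A *tree* is a partially ordered set in which the predecessors of each element form a finite chain. Every subset of a tree is a tree. Write $T_t=\{s\in T:s>t\}$. The *order* $o(T)$ is $\infty$ if $T$ has an infinite chain. Otherwise it is defined recursively by

$$o(T)=\sup\{o(T_t)+1:t\in T\}.$$

If there is a strictly increasing map $S\to T$, then $o(S)\le o(T)$. Put $T^\gamma=\{t\in T:o(T_t)\ge\gamma\}$. We use three standard facts.

**(T1)** For $\delta\ge1$, we have $o(T)\ge\gamma+\delta$ if and only if $o(T^\gamma)\ge\delta$.

**(T2)** If $o(T)\ge\omega^\beta$ and $T$ is finitely coloured, then some colour class has order at least $\omega^\beta$. This follows from $o(S\cup S')\le o(S)\oplus o(S')$, where $\oplus$ is the natural sum.

**(T3)** If $o(T)\ge\mu k$, with $k\in\mathbb N$, one can choose successive nonempty finite chains $c_1<\dots<c_k$, each chosen freely from a subset of order at least $\mu$ determined by the earlier choices. Indeed, choose $c_1$ in $T^{\mu(k-1)}$ and continue above $\max c_1$.

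A finite sequence $(y_i)$ is *$\theta$-$\ell_1$* if $\|\sum a_iy_i\|\ge\theta\sum|a_i|$ for all scalars $a_i$. By Hahn–Banach, every assignment $y_i\mapsto\pm\theta$ is then realized by a functional of norm at most one. The sequence is *$\theta$-separated* if, at every cut, the convex hulls of the terms before and after the cut are at distance at least $\theta$.

A collection $(y_t)_{t\in T}$ is a $\theta$-$\ell_1$ tree, or a $\theta$-separated tree, if every finite chain gives a sequence of that kind. The indices are characterized as follows:

- $\mathbf{NP}_1(A)>\gamma$ if and only if $A(B_X)$ contains a $\theta$-$\ell_1$ tree of order at least $\gamma$, for some $\theta>0$.
- $\mathcal J(A)>\gamma$ if and only if $A(B_X)$ contains a $\theta$-separated tree of order at least $\gamma$, for some $\theta>0$.

In particular, $\mathbf{NP}_1(A)\le\mathcal J(A)$.

For a weak\*-compact set $L$, let $s_\varepsilon(L)$ be what remains after removing all relatively weak\*-open subsets of diameter at most $\varepsilon$. Iterate this operation, taking intersections at limit ordinals. For $A:X\to Y$, the index $Sz(A)$ is the supremum over $\varepsilon>0$ of the least $\gamma$ with $s_\varepsilon^\gamma(A^*B_{Y^*})=\emptyset$.

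Besides the upper bounds of [Br] and [BC] stated above, we use the following known facts.

**(F1)** None of the three indices increases under composition with bounded operators, and their sublevel sets are norm closed [BCFW, Br, C1].

**(F2)** Every infinite ordinal value of $\mathbf{NP}_1$, and every ordinal value of $Sz$, is a power of $\omega$ [BCFW, Br].

**(F3)** $\mathcal J(A)\le\omega$ if and only if $A$ is super weakly compact [C1].

**(F4)** If $K$ is compact Hausdorff with Cantor–Bendixson index at most $\omega^\alpha$, then $Sz(C(K))\le\omega^\alpha$ [C2].

## 3. Proof of Theorem 1

We use the gliding hump estimate of [BC]. Applying it directly to the interpolation space of [DFJP] removes the restriction on the ordinal.

Let $A:X\to Y$ and $\mu=\mathbf{NP}_1(A)$. Let $\|\cdot\|_n$ be the gauge of $2^nA(B_X)+2^{-n}B_Y$, which is an equivalent norm on $Y$. Put

$$Z=\Big\{y\in Y:\|y\|_Z^2=\sum_{n\ge1}\|y\|_n^2<\infty\Big\}.$$

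Then $Z$ is a Banach space through which $A$ factors [DFJP].

Consider any tree $(z_t)$ in $B_Z$ of order at least $\mu$. We claim that it has combinations $\sum_{t\in c}a_tz_t$, with $c$ a chain and $\sum|a_t|=1$, of arbitrarily small $Y$-norm. Otherwise it is a $\delta$-$\ell_1$ tree in $Y$ for some $\delta>0$. Choose $n$ with $2^{1-n}\le\delta/2$ and write

$$z_t=2^{n+1}Ax_t+y_t,\qquad x_t\in B_X,\quad\|y_t\|_Y\le\delta/2.$$

Then $(Ax_t)$ is a $2^{-n-2}\delta$-$\ell_1$ tree of order at least $\mu$, contrary to the definition of $\mu$.

Suppose now that $B_Z$ contains a $\theta$-$\ell_1$ tree of order at least $\mu\omega$. Fix $k\in\mathbb N$ and $\varepsilon>0$. By the claim and (T3), we can choose such combinations $u_1,\dots,u_k$ on successive chains, and integers $0=m_0<\dots<m_k$, with

$$\sum_{n\le m_{i-1}}\|u_i\|_n^2<\varepsilon^2,\qquad\sum_{n>m_i}\|u_i\|_n^2<\varepsilon^2.$$

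The intervals $(m_{i-1},m_i]$ are disjoint, so

$$\theta k\le\Big\|\sum_{i\le k}u_i\Big\|_Z\le\sqrt k+2k\varepsilon.$$

This fails for large $k$ and small $\varepsilon$. ∎

## 4. A partition theorem for families of finite sets

A *family* is a nonempty collection $\mathcal F$ of finite sets that is closed under subsets and has no infinite strictly increasing chain. Its *ground set* is $\bigcup\mathcal F$. Define

$$r_{\mathcal F}(F)=\sup\{r_{\mathcal F}(G)+1:F\subsetneq G\in\mathcal F\}.$$

The *rank* of $\mathcal F$ is $r(\mathcal F)=r_{\mathcal F}(\emptyset)$.

A *ranking* is an ordinal-valued function $R$ such that $R(F)>R(G)$ whenever $F\subsetneq G$. A nonempty hereditary collection of finite sets with a ranking $R$ is a family of rank at most $R(\emptyset)$. Taking maxima of rank functions shows that the rank of a finite union of families is the largest of their ranks.

James's blocking argument [Ja] improves $\ell_1$ constants. In its ordinal form [JO], each use multiplies the order of the tree required. The next proposition lets us use the argument without passing the next power of $\omega$. Its use of maximal partial copies is modelled on vertex-partition arguments for universal graphs; compare [KR].

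**Proposition 4.1.** *Let $\alpha\ge1$, and let $\mathcal H,\mathcal K$ be families of rank less than $\omega^\alpha$, with nonempty ground sets $\Delta,\Theta$. There is a family $\mathcal F$ of rank less than $\omega^\alpha$, with nonempty ground set $\Gamma$, such that for every $\mathcal G\subseteq\mathcal F$ containing $\emptyset$, one of the following holds.*

1. *There is an injection $\iota:\Theta\to\Gamma$ with $\iota(K)\in\mathcal G$ for all $K\in\mathcal K$.*
2. *There are pairwise disjoint sets $E_\delta\in\mathcal F\setminus\mathcal G$, $\delta\in\Delta$, with $\bigcup_{\delta\in H}E_\delta\in\mathcal F$ for all $H\in\mathcal H$.*

**Proof.** Identify $\Delta$ with an ordinal and write $h=r_{\mathcal H}$. Put

$$I=\{|K|:\emptyset\ne K\in\mathcal K\},\qquad\rho=\sup_{n\in I}\,n\cdot r(\mathcal H).$$

These are ordinal products: if $\lambda$ is zero or a limit and $m$ is finite, then $n\cdot(\lambda+m)=\lambda+nm$. If $\alpha=1$, then $I$ and $\rho$ are finite. If $\alpha>1$, then $\rho\le r(\mathcal H)+\omega<\omega^\alpha$. In both cases,

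$$\rho+r(\mathcal K)<\omega^\alpha.$$

Fix a regular cardinal $\kappa>\max(|\Delta|,\aleph_0)$. We construct increasing families $\mathcal F_\nu$ with ground sets $\Gamma_\nu$, for $\nu\le\kappa$, together with a common ranking $R$. Start with $\mathcal F_0=\{\emptyset\}$ and $R(\emptyset)=\rho+r(\mathcal K)$. Take unions at limit stages. Every set added at a successor stage will contain a new point.

*Partial copies and requests.* For $n\in I$, a *partial $n$-copy* in $\mathcal F_\nu$ is a sequence $(E_\delta)_{\delta<d}$, with $d\le\Delta$, of pairwise disjoint $n$-element sets such that

$$E_H:=\bigcup_{\delta\in H}E_\delta\in\mathcal F_\nu\quad\text{and}\quad R(E_H)\ge n\cdot h(H)\qquad(H\in\mathcal H,\ H\subseteq d).\tag{1}$$

Its *support* is the union of its blocks $E_\delta$. The empty sequence is a partial $n$-copy.

A *request* is a sequence $q=(q_n)_{n\in I}$, where $q_n=(E^n_\delta)_{\delta<d_n}$ is a partial $n$-copy with $d_n<\Delta$, and the supports of the $q_n$ are pairwise disjoint.

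*The successor stage.* For each request $q$ in $\mathcal F_\nu$, take a copy $\mathcal K_q$ of $\mathcal K$ on new points, using disjoint ground sets for different requests. Add the following sets.

**(a)** Every nonempty $C\in\mathcal K_q$, with
$$R(C)=\rho+r_{\mathcal K_q}(C).$$

**(b)** Every $C\cup D$ such that $\emptyset\ne C\in\mathcal K_q$ and, for some $n\in I$ with $n\ge|C|$, the set $D$ is a nonempty finite subset of the support of $q_n$ satisfying
$$H:=\{\delta<d_n:D\cap E^n_\delta\ne\emptyset\}\cup\{d_n\}\in\mathcal H.$$
For this set put
$$R(C\cup D)=n\cdot h(H)+\big(n|H|-|C\cup D|\big).$$

This is unambiguous, since $C$ determines $q$, and then $D$ determines $n$.

We check that the enlarged collection is hereditary and that $R$ is still a ranking. Deleting a point from a set of type (a) gives a set of type (a) or $\emptyset$, and increases $R$.

Consider a set $C\cup D$ of type (b). Regard $C$ as a block with index $d_n$. For $G\subseteq C\cup D$, let $H(G)$ be the set of indices of the blocks met by $G$, and put

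$$\psi(G)=n\cdot h(H(G))+\big(n|H(G)|-|G|\big).$$

The second term is a nonnegative integer. Deleting a point of $G$ strictly increases $\psi$. Indeed, if $H(G)$ is unchanged, the second term increases by one. Otherwise the first term increases by at least $n$, and the second decreases by $n-1$.

It therefore suffices to show that every $G\subseteq C\cup D$ belongs to the collection and satisfies $R(G)\ge\psi(G)$.

- If $G$ meets both $C$ and $D$, it has type (b), and equality holds.
- If $G\subseteq C$, then $R(G)\ge\rho\ge\psi(\emptyset)\ge\psi(G)$.
- If $G\subseteq D$, it is obtained from $E^n_{H(G)}\in\mathcal F_\nu$ by deleting $n|H(G)|-|G|$ points. Now use (1) and the fact that $R$ is a ranking on $\mathcal F_\nu$.

This completes the construction. The family $\mathcal F=\mathcal F_\kappa$ has rank at most $\rho+r(\mathcal K)<\omega^\alpha$. Its ground set is nonempty, because the empty partial copies form a request.

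*The dichotomy.* Fix $\mathcal G$. Successively for $n\in I$, choose a partial $n$-copy $q_n$ in $\mathcal F$ whose blocks are outside $\mathcal G$ and avoid the supports already chosen. Choose it maximal under end-extension. This is possible by Zorn's lemma, since each condition in (1) involves only finitely many blocks.

If some $q_n$ has length $\Delta$, alternative 2 holds. Otherwise, regularity of $\kappa$ puts all the supports inside some $\Gamma_\nu$ with $\nu<\kappa$. Every member of $\mathcal F$ contained in $\Gamma_\nu$ belongs to $\mathcal F_\nu$. Hence $q=(q_n)$ is a request at stage $\nu$.

We claim that the copy $\mathcal K_q$ added at that stage lies in $\mathcal G$, which gives alternative 1. Suppose that $C\in\mathcal K_q\setminus\mathcal G$, and let $n=|C|\in I$. Append $C$ to $q_n$ as the block with index $d_n$. Condition (1) holds for $H=\{d_n\}$ by (a), and for every other relevant $H$ containing $d_n$ by (b). Also, $C$ avoids all the chosen supports. This contradicts the maximality of $q_n$. ∎

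An *$(\mathcal F,\theta)$-system* in a Banach space $Z$ is a collection $(z_\gamma)$ in $B_Z$, indexed by the ground set of $\mathcal F$, such that $(z_\gamma)_{\gamma\in F}$ is $\theta$-$\ell_1$ for every $F\in\mathcal F$.

**Corollary 4.2.** *Let $\mathcal K$ have nonempty ground set and rank less than $\omega^\alpha$, and let $j\ge1$. There is a family $\mathcal F$ with nonempty ground set and rank less than $\omega^\alpha$ such that every space containing an $(\mathcal F,2^{-j})$-system contains a $(\mathcal K,\frac12)$-system.*

**Proof.** For $j=1$, take $\mathcal K$. Suppose that $\mathcal H$ works for $j$, and let $\mathcal F$ be given by Proposition 4.1. Given an $(\mathcal F,2^{-j-1})$-system $(z_\gamma)$, let $\mathcal G$ consist of those $F\in\mathcal F$ on which the system is $\frac12$-$\ell_1$.

Alternative 1 gives the conclusion directly. In alternative 2, choose

$$u_\delta=\sum_{\gamma\in E_\delta}a_\gamma z_\gamma,\qquad\sum_{\gamma\in E_\delta}|a_\gamma|=1,\qquad\|u_\delta\|<\tfrac12.$$

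Then $(2u_\delta)$ is an $(\mathcal H,2^{-j})$-system, and the induction hypothesis applies. ∎

We next choose families that detect both the $\ell_1$ index and the Szlenk index. Let $\mathcal K_0=\{\emptyset\}$. Given $\mathcal K_\zeta$, take a new infinite set $N$ and put

$$\mathcal K_{\zeta+1}=\{P\cup F:P\subseteq N,\ |P|\le2,\ F\in\mathcal K_\zeta\}.$$

At a limit ordinal, take the union of copies of the earlier families on disjoint ground sets. Induction gives $r(\mathcal K_\zeta)=2\cdot\zeta$. In particular, $r(\mathcal K_\zeta)<\omega^\alpha$ whenever $\zeta<\omega^\alpha$.

**Lemma 4.3.** *If $Z$ contains a $(\mathcal K_\zeta,\frac12)$-system, then $B_Z$ contains a $\frac12$-$\ell_1$ tree of order at least $\zeta$, and $s_{1/4}^\zeta(B_{Z^*})\ne\emptyset$.*

**Proof.** The tree of nonempty injective sequences enumerating members of $\mathcal K_\zeta$ has order $r(\mathcal K_\zeta)\ge\zeta$. This proves the first assertion.

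For the second, we prove a stronger statement by induction on $\zeta$. Let $(z_\gamma)$ be the system, and let $L\subseteq Z^*$ be weak\*-compact. Suppose that, for each $F\in\mathcal K_\zeta$, every assignment $z_\gamma\mapsto\pm\frac12$ on $F$ is realized by a member of $L$. Then $s_{1/4}^\zeta(L)\ne\emptyset$. By Hahn–Banach, this applies to $L=B_{Z^*}$.

The case $\zeta=0$ is trivial, and the limit case follows from compactness. Suppose that $L$ satisfies the hypothesis for $\mathcal K_{\zeta+1}$. For distinct $n,n'\in N$, the set

$$\{f\in L:f(z_n)=\tfrac12,\ f(z_{n'})=-\tfrac12\}$$

satisfies it for $\mathcal K_\zeta$. Thus $M=s_{1/4}^\zeta(L)$ contains a functional $f_{n,n'}$ with $f_{n,n'}(z_n-z_{n'})=1$.

If $s_{1/4}(M)$ were empty, compactness would cover $M$ by finitely many closed balls of radius $\frac14$, with centres $g_l$. Since $N$ is infinite, there are distinct $n,n'$ with $|g_l(z_n-z_{n'})|<\frac12$ for all $l$. This gives $f_{n,n'}(z_n-z_{n'})<1$, a contradiction. ∎

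## 5. The operators associated with a family

For a family $\mathcal F$ of subsets of $\Gamma$, put

$$\|x\|_{\mathcal F}=\sup_{F\in\mathcal F}\sum_{\gamma\in F}|x(\gamma)|.$$

When $\Gamma$ is the ground set, let $X_{\mathcal F}$ be the completion of $c_{00}(\Gamma)$ in this norm. Let $i_{\mathcal F}:\ell_1(\Gamma)\to X_{\mathcal F}$ be the formal identity.

We need a variant of the method of repeated averages [AMT].

**Lemma 5.1.** *Let $\alpha\ge1$ and $r(\mathcal F)<\omega^\alpha\le o(T)$. Let $(x_t)_{t\in T}$ be finitely supported vectors in $B_{\ell_1(\Gamma)}$. For every $\varepsilon>0$ there are a finite chain $c$ and scalars $a_t$ such that*

$$\sum_{t\in c}|a_t|=1,\qquad\Big\|\sum_{t\in c}a_tx_t\Big\|_{\mathcal F}<\varepsilon.$$

*If distinct comparable nodes carry disjointly supported vectors, the $a_t$ can be taken nonnegative.*

**Proof.** We induct on $\alpha$. For $\alpha=1$, take a chain of length $k$. Some signed average $u$ of its vectors satisfies $\|u\|_2\le k^{-1/2}$. In the disjoint case the ordinary average does. Members of $\mathcal F$ have at most $r(\mathcal F)$ elements, so $\|u\|_{\mathcal F}\le(r(\mathcal F)/k)^{1/2}$. Take $k$ large. The limit case is immediate.

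Assume the result for $\alpha$ and put $\mu=\omega^\alpha$. Suppose that $r(\mathcal F)<\mu m$, with $m\in\mathbb N$, and $o(T)\ge\mu\omega$. Define the *level* $\ell(F)\in\{0,\dots,m-1\}$ by

$$\mu\ell(F)\le r_{\mathcal F}(F)<\mu(\ell(F)+1).$$

For $G\in\mathcal F$, put

$$\mathcal F_G=\{E\subseteq\Gamma\setminus G:G\cup E\in\mathcal F,\ \ell(G\cup E)=\ell(G)\}.$$

This is a family of rank less than $\mu$, since the remainder of $r_{\mathcal F}(G\cup E)$ on division by $\mu$ is a ranking.

Using (T3) and the induction hypothesis, choose combinations $u_1,\dots,u_k$ of the required kind on successive chains, as follows. Let $S_i$ be the union of the supports of $u_1,\dots,u_i$, with $S_0=\emptyset$. Require $u_i$ to have seminorm less than $\varepsilon/4$ for the family

$$\mathcal P(S_{i-1})\cup\bigcup\{\mathcal F_G:G\in\mathcal F,\ G\subseteq S_{i-1}\}.$$

This finite union has rank less than $\mu$.

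Fix $F\in\mathcal F$. The levels $\ell(F\cap S_i)$ are nonincreasing, so they change fewer than $m$ times. If there is no change at step $i$, then both $F\cap S_{i-1}$ and $F\cap(S_i\setminus S_{i-1})$ belong to the displayed family. In that case $\sum_{\gamma\in F}|u_i(\gamma)|<\varepsilon/2$. Therefore

$$\Big\|\frac1k\sum_{i\le k}u_i\Big\|_{\mathcal F}\le\frac\varepsilon2+\frac mk,$$

which is less than $\varepsilon$ for large $k$. ∎

**Proposition 5.2.** *Let $\alpha\ge1$ and $r(\mathcal F)<\omega^\alpha$. Then $i_{\mathcal F}$ is weakly compact, and*

$$\mathbf{NP}_1(i_{\mathcal F})\le\omega^\alpha,\qquad Sz(i_{\mathcal F})\le\omega^\alpha.$$

*If $\alpha$ is a power of $\omega$, then also $\mathcal J(i_{\mathcal F})\le\omega^\alpha$.*

**Proof.** A tree witnessing a lower bound for $\mathbf{NP}_1(i_{\mathcal F})$ or $\mathcal J(i_{\mathcal F})$ can be taken to consist of finitely supported vectors, by truncating and decreasing its constant. Lemma 5.1 therefore gives the bound on $\mathbf{NP}_1$.

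*The Szlenk index.* The family $\mathcal F$ is compact in $\{0,1\}^\Gamma$. The supersets of a member $F$ form a neighbourhood of $F$. By induction, the $\zeta$-th Cantor–Bendixson derivative is contained in $\{F:r_{\mathcal F}(F)\ge\zeta\}$. Thus (F4) gives $Sz(C(\mathcal F))\le\omega^\alpha$. The map

$$x\longmapsto\Big(F\mapsto\sum_{\gamma\in F}x(\gamma)\Big)$$

embeds $X_{\mathcal F}$ into $C(\mathcal F)$ with distortion at most two. Hence $Sz(i_{\mathcal F})\le Sz(X_{\mathcal F})\le\omega^\alpha$.

*The James index.* We prove that, for $\beta\ge1$,

$$r(\mathcal F)<\omega^\beta\quad\Longrightarrow\quad\mathcal J(i_{\mathcal F})\le\omega^{\beta\omega}.\tag{2}$$

This gives weak compactness. It also gives the last assertion when $\alpha=\omega^\xi$ with $\xi\ge1$, since we may choose $\beta<\alpha$, and then $\beta\omega\le\alpha$. If $\alpha=1$, then $i_{\mathcal F}$ factors through $\ell_2(\Gamma)$, and (F3) applies.

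Put $\mu=\omega^{\beta+1}$, so that $\mu^\omega=\omega^{\beta\omega}$. If (2) fails, there is a tree $(x_t)_{t\in T}$ of finitely supported vectors in $B_{\ell_1(\Gamma)}$, of order at least $\mu^\omega$, which is $\theta$-separated in $X_{\mathcal F}$. Put $\varepsilon=\theta/6$.

**Claim.** If $T'\subseteq T$, $o(T')\ge\mu^{l+1}$ with $l<\omega$, and $S\subseteq\Gamma$ is finite, then there is a finite set $S'$ disjoint from $S$ such that

$$o\big(\{t\in T':\|x_t|_{S'}\|_1\ge\varepsilon\}\big)\ge\mu^l.$$

Applying the claim more than $1/\varepsilon$ times gives a vector with mass at least $\varepsilon$ on each of that many disjoint sets. This is impossible, so the claim implies (2).

Suppose that the claim fails. By (T2), we may assume that the restrictions $x_t|_S$, $t\in T'$, are within $\varepsilon$ of each other in $\ell_1$. Let $U$ be the tree, ordered by extension, of nonempty increasing sequences $(t_1,\dots,t_m)$ in $T'$ such that each $x_{t_i}$ has mass less than $\varepsilon$ on

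$$\Big(\bigcup_{j<i}\operatorname{supp}x_{t_j}\Big)\setminus S.$$

For $w\in U\cup\{\emptyset\}$, if the part of $T'$ above $w$ has order at least $\mu^l\zeta$, then the part of $U$ above $w$ has order at least $\zeta$. We see this by induction on $\zeta$. For $\zeta'<\zeta$, the nodes $t$ above $w$ with $o(T'_t)\ge\mu^l\zeta'$ form a set of order at least $\mu^l$, by (T1). Since the claim fails, one of them extends $w$ in $U$, and the induction hypothesis applies to this extension.

Consequently $o(U)\ge\mu$. Label $(t_1,\dots,t_m)\in U$ by the restriction of $x_{t_m}$ to the complement of $S\cup\bigcup_{j<m}\operatorname{supp}x_{t_j}$. These labels are disjointly supported along chains.

By Lemma 5.1 and (T3), two successive convex combinations of the labels have $\mathcal F$-norm less than $\varepsilon$. Let $x,x'$ be the corresponding combinations of the original vectors. Their restrictions to $S$ differ by at most $\varepsilon$, and each has a further discarded part of norm at most $\varepsilon$. Hence $\|x-x'\|_{\mathcal F}\le5\varepsilon<\theta$, a contradiction. ∎

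## 6. Squaring the James index

**Proposition 6.1.** *Let $A:X\to Y$ be weakly compact, and let $\mu$ be a power of $\omega$. If $\mathcal J(A)>\mu$, then $\mathcal J(A)>\mu^2$.*

**Proof.** Assume $\|A\|\le1$ and put $K=A(B_X)$. Fix a $\theta$-separated tree $(x_t)_{t\in T}$ in $K$, with $0<\theta\le1$ and $o(T)\ge\mu$. We will replace each node by a small copy of a tree of order $\mu$. The first two steps prevent cancellation between the two scales.

**Step 1.** *For every finite-dimensional $E\subseteq Y$, there is $T(E)\subseteq T$ of order at least $\mu$ on which $(x_t)$ is $\theta/4$-separated modulo $E$.*

Choose a finite $G\subseteq B_{Y^*}$ with $\|e\|\le2\max_{g\in G}|g(e)|$ for $e\in E$. By (T2), there is a set $T(E)$ of order at least $\mu$ on which each $g(x_t)$ oscillates by at most $\theta/8$.

Let $d$ be the difference of two successive convex combinations along a chain of $T(E)$. For $e\in E$ we have $\|e\|\le2\|d-e\|+\theta/4$. Hence

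$$\theta\le\|d\|\le3\|d-e\|+\theta/4,$$

and $\|d-e\|\ge\theta/4$.

**Step 2.** *If $S\subseteq T$ and $o(S)\ge\zeta$, there is a finite-dimensional $E\subseteq Y$ such that, for every finite $G\subseteq E^\perp$ and every $\eta>0$,*

$$o\big(\{t\in S:|g(x_t)|\le\eta\text{ for all }g\in G\}\big)\ge\zeta.$$

Write $\zeta=\omega^{\gamma_1}+\dots+\omega^{\gamma_m}$. We first show, by induction on $m$, that in any finite colouring of $S$ a union of at most $m$ colour classes has order at least $\zeta$. This is trivial for $m=0$. Write $\zeta=\zeta'+\omega^{\gamma_m}$. For $t\in S^{\zeta'}$, choose at most $m-1$ colours giving order at least $\zeta'$ in $S_t$, and add the colour of $t$. By (T1) and (T2), the same set of colours is obtained on a set of nodes of order at least $\omega^{\gamma_m}$. By (T1), this set of colours works.

Thus, for each finite $G\subseteq Y^*$ and $\eta>0$, there are $y_1^{G,\eta},\dots,y_m^{G,\eta}\in K$ such that

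$$\{t\in S:\text{for some }i,\ |g(x_t-y_i^{G,\eta})|\le\eta\text{ for all }g\in G\}$$

has order at least $\zeta$. Direct the pairs $(G,\eta)$ by increasing $G$ and decreasing $\eta$. By weak compactness, the resulting net of $m$-tuples has a weak cluster point $(y_1,\dots,y_m)$ in $Y^m$. Let $E$ be the span of the $y_i$.

Given a finite $G\subseteq E^\perp$ and $\eta>0$, choose $G'\supseteq G$ and $\eta'\le\eta/2$ with $|g(y_i^{G',\eta'})|\le\eta/2$ for all $i$ and all $g\in G$. This proves Step 2.

**Step 3.** Put $\varepsilon=\theta^2/128$ and $\delta=\varepsilon\theta/32$. Consider a sequence in $K$, ordered lexicographically, of the form

$$z_{k,j}=\tfrac12(x_{s_k}+\varepsilon y_{k,j}),\qquad1\le k\le m,\quad1\le j\le n_k,$$

where $s_1<\dots<s_m$ and $y_{k,j}\in K$. Call it *admissible* if, for each $k$ and $1\le j<n_k$, there is a *witness* $g\in B_{Y^*}$ with

$$g(y_{k,j''}-y_{k,j'})\ge\theta/4\quad(j'\le j<j''),\qquad|g(x_{s_i})|\le\delta\quad(i\le m).$$

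*Every admissible sequence is $\delta$-separated.*

Let $u,v$ be convex combinations before and after a cut. Write $2u=u_x+\varepsilon u_y$ and $2v=v_x+\varepsilon v_y$, according to the displayed form. If the cut is between two blocks, then $2\|v-u\|\ge\theta-2\varepsilon\ge2\delta$.

Suppose that the cut is inside block $k$. Let $a$ be the weight of $u$ on earlier blocks, and $b$ the weight of $v$ on later blocks. Then

$$v_x-u_x=(a-b)x_{s_k}+bx_+-ax_-,$$

where $x_-$ and $x_+$ are convex combinations of the earlier and later $x_{s_i}$, and terms of weight zero are omitted. This is $\max(a,b)$ times a difference of two successive convex combinations. Hence $\|v_x-u_x\|\ge\theta\max(a,b)$.

If $\max(a,b)\ge\theta/32$, it follows that $2\|v-u\|\ge\theta^2/32-2\varepsilon\ge2\delta$. Otherwise, the witness for the cut satisfies

$$g(v_y-u_y)\ge\theta/4-2a-2b\ge\theta/8.$$

Then $2\|v-u\|\ge\varepsilon\theta/8-2\delta=2\delta$.

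**Step 4.** We prove the following by induction on $\zeta$.

*Let $z$ be admissible, possibly empty, with a finite set $G$ of witnesses. Let $S\subseteq T$ lie above its nodes $s_1,\dots,s_m$. Suppose that $o(S)\ge\zeta$ and that $|g(x_t)|\le\delta$ for $g\in G$ and $t\in S$. Then the $\delta$-separated proper extensions of $z$ in $K$ form a tree of order at least $\mu\zeta$.*

Given $\zeta'<\zeta$, choose $s\in S$ with $o(S_s)\ge\zeta'$. Take $E$ from Step 2 for $S_s$, and enlarge it to contain $x_{s_1},\dots,x_{s_m},x_s$.

For a chain $t_1<\dots<t_n$ in $T(E)$, append to $z$ the block

$$\big(\tfrac12(x_s+\varepsilon x_{t_j})\big)_{j\le n}.$$

Step 1 and Hahn–Banach provide witnesses in $E^\perp$ for this block. The old witnesses remain valid because $s\in S$. Thus the extension is admissible. By Step 2, all its witnesses have absolute value at most $\delta$ on the vectors indexed by a subset of $S_s$ of order at least $\zeta'$. By induction, the tree above this extension has order at least $\mu\zeta'$.

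As the chain varies, these extensions form a tree of order at least $\mu$. By (T1), the tree above $z$ has order at least $\mu\zeta'+\mu$. Taking the supremum over $\zeta'<\zeta$ completes the induction.

Take $z=\emptyset$, $S=T$ and $\zeta=\mu$ to finish the proof. ∎

**Corollary 6.2.** *If $A\ne0$ is weakly compact, then $\mathcal J(A)=\omega^{\omega^\xi}$ for some $\xi$.*

**Proof.** Equally spaced points on a segment show that $\mathcal J(A)\ge\omega$. Choose $\mu=\omega^{\omega^\xi}$ with $\mu\le\mathcal J(A)<\mu^\omega$. If $\mathcal J(A)>\mu$, Proposition 6.1 gives $\mathcal J(A)>\mu^{2^n}$ for every $n$, a contradiction. ∎

## 7. Proofs of Theorems 2 and 3 and the Main Theorem

**Proof of Theorem 2.** Since $\alpha\ge1$ has countable cofinality, there are nonzero ordinals $\zeta_j<\omega^\alpha$ increasing to $\omega^\alpha$. Apply Corollary 4.2 to $\mathcal K_{\zeta_j}$ and $j$, obtaining a family $\mathcal F_j$ of rank less than $\omega^\alpha$. Make the ground sets $\Gamma_j$ disjoint, and put $\Gamma=\bigcup_j\Gamma_j$ and $\mathcal F=\bigcup_j\mathcal F_j$. Define

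$$A:\ell_1(\Gamma)\to X_{\mathcal F},\qquad Ae_\gamma=j^{-1}e_\gamma\quad(\gamma\in\Gamma_j).$$

This operator is the norm limit of its truncations to $\Gamma_1\cup\dots\cup\Gamma_m$. The $m$-th truncation factors through $i_{\mathcal F_1\cup\dots\cup\mathcal F_m}$. By Proposition 5.2 and (F1), $A$ is weakly compact, and both $\mathbf{NP}_1(A)$ and $Sz(A)$ are at most $\omega^\alpha$. If $\alpha$ is a power of $\omega$, then also $\mathcal J(A)\le\omega^\alpha$.

Suppose that $A=VU$ is a factorization through $Z$, with $\|U\|\le1$. Then $(Ue_\gamma)_{\gamma\in\Gamma_j}$ is an $(\mathcal F_j,(j\|V\|)^{-1})$-system. For all large $j$ it is therefore an $(\mathcal F_j,2^{-j})$-system. Hence $Z$ contains a $(\mathcal K_{\zeta_j},\frac12)$-system for all large $j$.

By Lemma 4.3, $B_Z$ contains a $\frac12$-$\ell_1$ tree of order at least $\sup_j\zeta_j=\omega^\alpha$. The same lemma and compactness give $s_{1/4}^{\omega^\alpha}(B_{Z^*})\ne\emptyset$. Thus both $\mathbf{NP}_1(Z)$ and $Sz(Z)$ exceed $\omega^\alpha$. By (F2), both are at least $\omega^{\alpha+1}$.

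If either $\mathbf{NP}_1(A)$ or $Sz(A)$ were less than $\omega^\alpha$, then Theorem 1 or Brooker's upper bound would give a factoring space with the corresponding index at most $\omega^\alpha$. So both indices equal $\omega^\alpha$.

Finally, let $\alpha=\omega^\xi$. Since $\mathcal J\ge\mathbf{NP}_1$, we have $\mathcal J(A)=\omega^{\omega^\xi}<\mathcal J(Z)$. Corollary 6.2 gives $\mathcal J(Z)\ge\omega^{\omega^{\xi+1}}$. ∎

Whenever one of the three indices is an ordinal, it is a countable supremum of successor ordinals, obtained by restricting $\theta$ or $\varepsilon$ to the values $1/n$. Consequently no index takes a value of uncountable cofinality.

**Proof of Theorem 3.** Corollary 6.2 and the preceding observation show that only the stated values can occur. Theorem 2, with $\alpha=\omega^\xi$, shows that all of them do. ∎

**Proof of the Main Theorem.** In countable cofinality, the upper bounds are Theorem 1 and the quoted theorems of [Br] and [BC]. The lower bounds are Theorem 2.

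In uncountable cofinality, the inequality in the hypothesis must be strict. The operator then satisfies the same hypothesis with a smaller parameter, and the upper bound for that parameter suffices. No smaller uniform bound is possible, because Theorem 2 supplies operators whose indices are cofinal in the stated bound. ∎

## 8. Proof of Theorem 4

We prove a transfinite Sauer–Shelah lemma. It is an ordinal counterpart of the partition properties of independence used by Kerr and Li [KL].

Fix a set $\Lambda$ and a finite set $Q=Q_0\sqcup Q_1$. Let $\pi:Q\to\{0,1\}$ indicate the part, and put $P=Q_0\times Q_1$.

A *word* is a finite sequence in $\Lambda$. For $f\in Q^\Lambda$ and a word $w$, let $f(w)$ be the sequence of values of $f$ on $w$. Let $\Omega\subseteq Q^\Lambda$, and let $w$ have length $n$.

- The set $\Omega$ *$\pi$-shatters* $w$ if $\{\pi f(w):f\in\Omega\}=\{0,1\}^n$.
- For $p=(q_0,q_1)\in P$, it *$p$-shatters* $w$ if $\{f(w):f\in\Omega\}\supseteq\{q_0,q_1\}^n$.

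A $k$-tuple of words is $\pi$-shattered if its concatenation is. For $p=(p_1,\dots,p_k)\in P^k$, it is $p$-shattered if every simultaneous assignment, using the two values of $p_i$ on the $i$-th word, is realized. Write $v\sqsubseteq w$ if each word of $v$ is a subsequence of the corresponding word of $w$. Both kinds of shattering pass from $w$ to $v$.

We also allow *tags* from a finite set $D$. For $\Omega\subseteq Q^\Lambda\times D$, put $\Omega^d=\{f:(f,d)\in\Omega\}$. Tags are ignored in the definition of $\pi$-shattering.

The order of a set of words is the order of the tree of their nonempty initial segments. The set is *$\alpha$-large* if its order is at least $\omega^\alpha$. Recursively, a set $W$ of $(k+1)$-tuples is $\alpha$-large if

$$\{u:\{v:(u,v)\in W\}\text{ is }\alpha\text{-large}\}$$

is an $\alpha$-large set of words. Induction on $k$, using (T1), gives two facts.

**(L1)** If a set $W$ of words has order at least $\omega^\alpha k$, then the $k$-tuples whose concatenation is an initial segment of a member of $W$ form an $\alpha$-large set.

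**(L2)** Concatenating $m$ fixed components of the tuples in an $\alpha$-large set, in their original order, gives a set of words of order at least $\omega^\alpha m$.

**Proposition 8.1.** *Let $\alpha\ge1$, $k\in\mathbb N$, and let $D$ be finite. Let $(w_j)_{j\in J}$ be $k$-tuples of words forming an $\alpha$-large set. Suppose that $\Omega_j\subseteq Q^\Lambda\times D$ $\pi$-shatters $w_j$ for each $j$. Then there are $p\in P^k$ and $d\in D$ such that*

$$\{v:\text{for some }j,\ v\sqsubseteq w_j\text{ and }\Omega_j^d\ p\text{-shatters }v\}$$

*is $\alpha$-large.*

**Proof.** Call this statement $S(\alpha,k)$.

*Proof of $S(1,1)$.* We use the counting argument of [ABCH]. Let $E\subseteq Q^n$, with $\pi$ injective on $E$. A *pattern* is a set $I\subseteq\{1,\dots,n\}$ together with pairs $(q_0^i,q_1^i)\in P$ for $i\in I$. Let $s(E)$ count the patterns for which

$$E|_I\supseteq\prod_{i\in I}\{q_0^i,q_1^i\}.$$

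We claim that $|E|\ge(2n|P|)^l$ implies $s(E)\ge2^l$. For $l=0$, use the empty pattern. For $l>0$, pair off elements of $E$. Each pair differs under $\pi$ in some coordinate. By pigeonhole, there are $i$ and $(q_0,q_1)\in P$ such that both sets $E_a=\{e\in E:e_i=q_a\}$ have at least $(2n|P|)^{l-1}$ elements.

No pattern counted for $E_0$ or $E_1$ uses $i$. A pattern counted for both gives an additional pattern for $E$, by adjoining $i$. Thus $s(E)\ge s(E_0)+s(E_1)\ge2^l$, proving the claim.

The words $w_j$ have unbounded lengths. If $w_j$ has length $n$, then for some tag $d$ the set $\{f(w_j):f\in\Omega_j^d\}$ contains such an $E$ with $|E|\ge2^n/|D|$. The claim makes $s(E)$ grow faster than any polynomial in $n$.

For fixed $m$, there are only polynomially many patterns with $|I|<m|P|$. For large $n$, some counted pattern therefore uses the same pair $p$ on $m$ coordinates. Since $P\times D$ is finite, one pair $(p,d)$ works for arbitrarily large $m$.

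*$S(\alpha,1)$ and $S(\alpha,k)$ imply $S(\alpha,k+1)$.* First note that $S(\alpha,k)$ can be applied simultaneously to finitely many collections $(\Omega_{j,\sigma})_j$, giving a pair $(p_\sigma,d_\sigma)$ for each $\sigma$ and a common witness $j$ for each $v$. To do so, apply it successively. After each application, replace the index set by the set of successful pairs $(j,v)$, with $v$ as the associated tuple.

Now write $w_j=(u_j,w_j')$. Let $U$ be the $\alpha$-large set of words $u$ for which $\{w_j':u_j=u\}$ is $\alpha$-large. Fix $u\in U$ of length $n$. For $\sigma\in\{0,1\}^n$ and $j$ with $u_j=u$, put

$$\Omega_{j,\sigma}=\{(f,(f(u),d)):(f,d)\in\Omega_j,\ \pi f(u)=\sigma\}.$$

This set $\pi$-shatters $w_j'$ and has tags in $Q^n\times D$.

The simultaneous form gives an $\alpha$-large set $V_u$ and, for each $\sigma$, elements $p_\sigma\in P^k$, $d_\sigma\in D$ and $f_\sigma\in Q^\Lambda$ with $\pi f_\sigma(u)=\sigma$, having the following property.

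> For every $v\in V_u$ there is $j$ with $u_j=u$ and $v\sqsubseteq w_j'$ such that, for every $\sigma$, the set $\{f\in\Omega_j^{d_\sigma}:f(u)=f_\sigma(u)\}$ $p_\sigma$-shatters $v$.

The tagged set

$$\widetilde\Omega_u=\{(f_\sigma,(p_\sigma,d_\sigma)):\sigma\in\{0,1\}^n\}$$

$\pi$-shatters $u$. Its tag set $P^k\times D$ does not depend on $u$. Apply $S(\alpha,1)$ to $(u,\widetilde\Omega_u)_{u\in U}$. We obtain $p'\in P$, a tag $(p,d)$, and an $\alpha$-large set of words $u'$, each a subsequence of some $u\in U$ and $p'$-shattered by $\widetilde\Omega_u^{(p,d)}$.

Take such $u',u$, and take $v\in V_u$ with its witness $j$. Any assignment of the values of $p'$ to $u'$ is realized by some $f_\sigma$ with $(p_\sigma,d_\sigma)=(p,d)$. The displayed property then shows that $\Omega_j^d$ $(p',p)$-shatters $(u',v)$. These tuples form an $\alpha$-large set.

*The statements $S(\alpha,k)$, $k\in\mathbb N$, imply $S(\alpha+1,1)$.* Given $m$, put $k=m|P|$. By (L1), we can apply $S(\alpha,k)$ to the $k$-tuples obtained by splitting initial segments of the $w_j$. Some pair $p$ occurs in at least $m$ components of the resulting element of $P^k$. By (L2), the set of words in the conclusion, for this $p$ and some $d$, has order at least $\omega^\alpha m$. One pair $(p,d)$ works for infinitely many $m$.

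*The limit case.* Let $\alpha$ be a limit ordinal, and assume $S(\beta,1)$ for $1\le\beta<\alpha$. One pair $(p,d)$ works for cofinally many $\beta$. This gives $S(\alpha,1)$ and completes the induction. ∎

**Proof of Theorem 4.** The class contains the finite rank operators, so by (F1) only closure under sums remains. Let $A,B:X\to Y$ have norm at most one, and suppose that $\mathbf{NP}_1(A+B)>\omega^\alpha$. For some $\theta>0$, the words in $\Lambda=B_X$ whose images under $A+B$ are $\theta$-$\ell_1$ form an $\alpha$-large set $W$.

Let $\mathcal I$ be a finite partition of $[-1,1]$ into intervals of length at most $\theta/4$. Put $Q=\{0,1\}\times\mathcal I$, with $\pi$ the first projection. For $g\in B_{Y^*}$, define $f_g(x)=(i,I)$ by requiring that $g(Ax)\in I$, and that $i=1$ exactly when $g((A+B)x)>0$.

For $w\in W$, let $\Omega_w$ consist of the functions $f_g$ with $|g((A+B)x)|=\theta$ for every letter $x$ of $w$. By Hahn–Banach, $\Omega_w$ $\pi$-shatters $w$. Proposition 8.1, with a single tag, gives a pair $p=((0,I_0),(1,I_1))$ and an $\alpha$-large set $V$ of words, each a subsequence of some $w$ and $p$-shattered by $\Omega_w$.

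Choose $a_i\in I_i$, and put $b_0=-\theta-a_0$ and $b_1=\theta-a_1$. For every $(x_i)_{i\le n}\in V$ and $\sigma\in\{0,1\}^n$, there is $g_\sigma\in B_{Y^*}$ such that

$$|g_\sigma(Ax_i)-a_{\sigma_i}|\le\theta/4,\qquad|g_\sigma(Bx_i)-b_{\sigma_i}|\le\theta/4\qquad(i\le n).$$

Since $(a_1-a_0)+(b_1-b_0)=2\theta$, we may assume by symmetry that $a_1-a_0\ge\theta$. The functional $\frac12(g_\sigma-g_{1-\sigma})$ is then at least $\theta/4$ on $Ax_i$ when $\sigma_i=1$, and at most $-\theta/4$ when $\sigma_i=0$.

Thus $(Ax_i)$ is $\theta/4$-$\ell_1$ for every word in $V$, and $\mathbf{NP}_1(A)>\omega^\alpha$. ∎

## References

[ABCH] N. Alon, S. Ben-David, N. Cesa-Bianchi and D. Haussler, *Scale-sensitive dimensions, uniform convergence, and learnability*, J. ACM 44 (1997), 615–631.

[AMT] S. A. Argyros, S. Mercourakis and A. Tsarpalias, *Convex unconditionality and summability of weakly null sequences*, Israel J. Math. 107 (1998), 157–193.

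[BC] K. Beanland and R. M. Causey, *Quantitative factorization of weakly compact, Rosenthal, and $\xi$-Banach–Saks operators*, Math. Scand. 123 (2018), 297–319.

[BCFW] K. Beanland, R. M. Causey, D. Freeman and B. Wallis, *Classes of operators determined by ordinal indices*, J. Funct. Anal. 271 (2016), 1691–1746; arXiv:1507.06285.

[Br] P. A. H. Brooker, *Asplund operators and the Szlenk index*, J. Operator Theory 68 (2012), 405–442.

[C1] R. M. Causey, *An ordinal index characterizing weak compactness of operators*, arXiv:1508.02065.

[C2] R. M. Causey, *Szlenk and $w^*$-dentability indices of $C(K)$*, J. Math. Anal. Appl. 447 (2017); arXiv:1605.01969.

[CN] R. M. Causey and K. V. Navoyan, *Factorization of Asplund operators*, arXiv:1805.02746.

[DFJP] W. J. Davis, T. Figiel, W. B. Johnson and A. Pełczyński, *Factoring weakly compact operators*, J. Funct. Anal. 17 (1974), 311–327.

[Ja] R. C. James, *Uniformly non-square Banach spaces*, Ann. of Math. 80 (1964), 542–550.

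[JO] R. Judd and E. Odell, *Concerning Bourgain's $\ell_1$-index of a Banach space*, Israel J. Math. 108 (1998), 145–171.

[KL] D. Kerr and H. Li, *Independence in topological and $C^*$-dynamics*, Math. Ann. 338 (2007), 869–926.

[KR] P. Komjáth and V. Rödl, *Coloring of universal graphs*, Graphs Combin. 2 (1986), 55–60.
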